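# The Nonequilibrium Phase Transition of the Boundary Driven XY Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the steady state of the anisotropic XY chain, coupled at its ends to Lindblad reservoirs, undergoes the phase transition that Prosen and Pižorn found numerically at the field $|h|=|1-\gamma^2|$. The proof is nonperturbative and applies at all reservoir couplings, provided that at least one reservoir is polarized. For $0<|h|<|1-\gamma^2|$, the magnetic correlations between any two macroscopic intervals of a chain of $n$ spins have mean modulus of exact order $1/n$, and the mutual information and operator space entanglement entropy are asymptotically proportional to $n$. For larger fields the correlations decay exponentially and these entropies are bounded. We also obtain the bulk state in closed form at and above the critical field. Under an explicit nondegeneracy condition, this formula confirms the predicted $r^{-4}$ critical decay, corrects the proposed correlation length, and reveals a logarithmically divergent susceptibility.

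## 1. Introduction

A system held out of equilibrium by reservoirs at its boundary can develop correlations across its entire length. For diffusive systems this effect has been established in solvable lattice gases [1] and derived, in the quantum case, from hydrodynamical hypotheses [2]. For the XY chain, whose transport is ballistic, the rigorous theory of Refs. [3, 4] concerns an infinite chain whose tails serve as reservoirs, so that an outgoing quasiparticle never returns.

Prosen and Pižorn [5] found that a finite XY chain with Markovian reservoirs behaves quite differently. They solved the model numerically by the method of Ref. [6]. When the field $h$ fell below $1-\gamma^2$, where $\gamma$ is the anisotropy, they observed long range magnetic correlations and an extensive operator space entanglement entropy. They attributed this transition heuristically to the appearance of a new extremum of the dispersion law. Further numerical evidence was given in Ref. [7].

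The closest analytical work is that of Žunkovič and Prosen [8], who reproduced the transition perturbatively. Their conservative estimate of its range of validity is $|\gamma|\ll n^{-2}$, with still weaker reservoir couplings. The relaxation spectrum has been reduced to a scalar equation [9], and the isotropic chain, which has no such transition, has been solved exactly [10]. Extensive mutual information has also been calculated for free fermions scattered by an impurity [11]. To our knowledge, the transition itself has not been proved at fixed anisotropy and coupling.

We prove it here for all $\gamma>0$ with $\gamma\ne1$, all $h\neq0$, and all reservoirs of the type used in Ref. [5] that are not both unpolarized. Identical reservoirs are allowed. The results are these.

(I) If $|h|<|1-\gamma^2|$, the mean modulus of the magnetic correlations between any two macroscopic intervals is of exact order $1/n$. The mutual information and the operator space entanglement entropy, divided by $n$, converge to strictly positive limits (Props. 5.2 and 7.1).

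(II) If $|h|>|1-\gamma^2|$, the correlations decay exponentially, uniformly in $n$, and both entropies are bounded (Props. 6.1 and 7.1).

(III) If $|h|\ge|1-\gamma^2|$, the bulk state is given by an algebraic formula (Prop. 4.2). Unless an explicit amplitude vanishes, the critical correlations decay as $r^{-4}$, the inverse correlation length near the transition is $2\,\mathrm{arccosh}(2|h|/|1-\gamma^2|-1)$, and the susceptibility diverges logarithmically (Prop. 6.2).

Our method is to resolve the steady state by frequency and to treat each reservoir as a scatterer, as in mesoscopic transport theory [12]. Above the critical field only one wave propagates in each direction at a given frequency. Below it there are frequencies with two waves of different speeds. If these were uncorrelated, their occupations would satisfy incompatible conditions at the two ends. They are therefore correlated, and their unequal speeds carry this correlation to macroscopic separations.

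Section 2 specifies the model and Section 3 develops the scattering representation. Section 4 treats the conditions imposed by the reservoirs. Sections 5 and 6 concern the correlations in the two phases, and Section 7 the entropies. Section 8 lists what remains open. Three technical arguments are placed in the Appendices.

## 2. The Model

**2.1. The Spin Chain.** Let $p=(1+\gamma)/2$ and $q=(1-\gamma)/2$. The Hamiltonian and the master equation are

$$H=\sum_{x=1}^{n-1}\big(p\,\sigma^1_x\sigma^1_{x+1}+q\,\sigma^2_x\sigma^2_{x+1}\big)+h\sum_{x=1}^n\sigma^3_x,$$

$$\dot\rho=-i[H,\rho]+\sum_V\big(2V\rho V^*-\{V^*V,\rho\}\big),$$

where $V$ runs over $\sqrt{\kappa_L(1\pm m_L)}\,\sigma_1^\pm$ and $\sqrt{\kappa_R(1\pm m_R)}\,\sigma_n^\pm$. We assume throughout that

$$\gamma>0,\quad\gamma\ne1,\quad h\ne0,\quad\kappa_L,\kappa_R>0,\quad |m_L|,|m_R|\le1,\quad(m_L,m_R)\ne(0,0).$$

We put

$$h_c=1-\gamma^2=4pq,\qquad g=h/h_c,\qquad N=n+1.$$

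A rotation of all spins reverses the signs of $h,m_L,m_R$, so we may assume that $g>0$. The transition occurs at $g=1$.

Let $\rho_n$ be the steady state that commutes with $\prod_x\sigma^3_x$, and let

$$C_{xy}=\langle\sigma^3_x\sigma^3_y\rangle-\langle\sigma^3_x\rangle\langle\sigma^3_y\rangle .$$

For an interval $I\subset[0,1]$, let $I_n$ be the set of sites with $x/N\in I$. We denote by $\mathcal I_n(I,J)$ the mutual information of the spins in $I_n$ and $J_n$. The operator space entanglement entropy $\mathcal S_n$ is the entanglement entropy, between the two halves of the chain, of $\rho_n$ regarded as a normalized Hilbert–Schmidt vector. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Constants never depend on $n$.

**2.2. The Covariance Matrix.** Put $c_x=\sigma_x^-\prod_{y<x}\sigma^3_y$, $a_{x,1}=(c_x+c_x^*)/\sqrt2$ and $a_{x,2}=(c_x-c_x^*)/\sqrt2$. The covariance $M$ is the Hermitian matrix with $2\times2$ blocks

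$$(M_{xy})_{jk}=\langle[a_{y,k}^*,a_{x,j}]\rangle .$$

With

$$Z=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z'=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad T=-\begin{pmatrix}0&p\\q&0\end{pmatrix},$$

it satisfies

$$\|M\|\le1,\qquad M_{xx}=\langle\sigma_x^3\rangle Z,\qquad M_{xy}=-Z'\overline{M_{xy}}Z'.\tag{2.1}$$

Define the one-particle operator on $\ell^2(\mathbb Z;\mathbb C^2)$ by

$$(\mathcal H\psi)_x=hZ\psi_x+T\psi_{x-1}+T^*\psi_{x+1}.$$

Let $\mathcal H_n$ be its compression to $\{1,\dots,n\}$. The Heisenberg equation of the isolated chain is then $i\dot a=2\mathcal H_na$. Writing $P_x$ for the projection on the site $x$, put

$$D=\kappa_LP_1+\kappa_RP_n,\qquad A=\mathcal H_n-iD,\qquad S=2\kappa_Lm_LZP_1+2\kappa_Rm_RZP_n .$$

We use the following standard facts about quadratic master equations [6, 8]. The covariance of an even state obeys a closed equation, which here is $\dot M=2[S-i(AM-MA^*)]$. If the spectrum of $A$ lies in the open lower half-plane, the even steady state is unique and quasi-free. In that case

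$$i(AM-MA^*)=S,\tag{2.2}$$

and Wick's theorem gives

$$C_{xy}=4|\langle c_xc_y\rangle|^2-4|\langle c_x^*c_y\rangle|^2=\det M_{xy}\qquad(x\ne y).\tag{2.3}$$

Since $D\ge0$, the spectral condition follows from the next lemma.

**Lemma 2.1.** *For real $\omega$, the resolvent $G(\omega)=(\omega-A)^{-1}$ exists and $\|G(\omega)\|\le\mathrm{const}\cdot n^8/(1+|\omega|)$.*

**Proof.** It suffices to consider bounded $\omega$. Let $\|\psi\|=1$ and $\|(\omega-A)\psi\|=\delta\le1$. Taking an imaginary part gives $\langle\psi,D\psi\rangle\le\delta$. Hence the extension of $\psi$ by zero satisfies $\|(\omega-\mathcal H)\psi\|=O(\delta^{1/2})$, and so $\|(\omega^2-\mathcal H^2)\psi\|=O(\delta^{1/2})$.

Now $\omega^2-\mathcal H^2=-pq\,\mathcal T^{-2}\prod_{j=1}^4(\mathcal T-z_j)$, where $\mathcal T$ is the shift and $z_j\in\mathbb C$. If $\phi$ is supported on $l$ consecutive sites, then $\|\phi\|\le l\|(\mathcal T-z)\phi\|$, as one sees by solving the recursion in its non-expanding direction. Thus $1\le\mathrm{const}\cdot n^4\delta^{1/2}$. ∎

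The solution of Eq. (2.2) is $\int_0^\infty e^{-itA}Se^{itA^*}dt$. Since the identity solves the same equation with source $2D$, Plancherel's theorem gives

$$M=\frac1{2\pi}\int GSG^*\,d\omega,\qquad 1=\frac1{2\pi}\int G\,2D\,G^*\,d\omega.\tag{2.4}$$

Finally, the reflection $(\mathcal R\psi)_x=Z\psi_{N-x}$ commutes with $\mathcal H$ and $Z$. It therefore interchanges the two reservoirs.

## 3. The Scattering Representation

**3.1. Channels.** The symbol of $\mathcal H$ is

$$\mathcal H(k)=\begin{pmatrix}0&\overline{\beta(k)}\\ \beta(k)&0\end{pmatrix},\qquad\beta(k)=h-\cos k-i\gamma\sin k .$$

Its eigenvalues are $\pm\varepsilon(k)$, where $\varepsilon=|\beta|$, and

$$\varepsilon(k)^2=h_c(\cos k-g)^2+\mathrm{const},\qquad v(k):=\frac{d\varepsilon^2}{dk}=2h_c(g-\cos k)\sin k.\tag{3.1}$$

We call a frequency $\omega=\pm\varepsilon(k)$ *regular* if $\omega^2$ is not a critical value of $\varepsilon^2$. The solutions of $\mathcal H\psi=\omega\psi$ are then spanned by four exponentials, and there are two cases.

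*One channel.* If $2g-\cos k>1$, the exponentials are $e^{\pm ikx}$ and $\zeta^{\pm x}$, where

$$\zeta+\zeta^{-1}=2(2g-\cos k),\qquad0<\zeta<1.\tag{3.2}$$

We denote the solution proportional to $\zeta^x$ by $e_\zeta$.

*Two channels.* Otherwise there are four real momenta $\pm k_1,\pm k_2$, with $|k_1|<|k_2|<\pi$. This happens only if $g<1$, and then for $\pm\omega$ in a nonempty open interval $\mathcal W\subset(0,\infty)$.

Let $\ell\in\{1,2\}$ be the number of channels. Choose the signs of the momenta $\mathbf k=(k_a)_{a\le\ell}$ so that $\tau_a=dk_a/d\omega>0$. The right and left moving waves are

$$e_a(x)=\tau_a^{1/2}u_ae^{ik_ax},\qquad\tilde e_a(x)=\tau_a^{1/2}Zu_ae^{-ik_ax},\qquad u_a=2^{-1/2}\big(1,\beta(k_a)/\omega\big).$$

When $\ell=2$, the point $\mathbf k(\omega)$ lies on the closed curve

$$\mathcal C=\{(k,k')\in(-\pi,\pi)^2:\ \cos k+\cos k'=2g\}.$$

Its curvature is a positive multiple of $\cos k\sin^2k'+\cos k'\sin^2k=2g(1-\cos k\cos k')>0$. Thus $\mathcal C$ is analytic and strictly convex. By Eq. (3.1), $k_1$ and $k_2$ have opposite signs. As $\omega$ runs through $\mathcal W$, or through $-\mathcal W$, the point $\mathbf k(\omega)$ traces an open eighth of $\mathcal C$. The vectors $X$ normal to this arc are exactly those for which

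$$X_1X_2<0,\qquad|X_1|<|X_2|.\tag{3.3}$$

For $u$ supported in a fixed compact interval of regular frequencies,

$$\Big|\int u(\omega)e^{iY\cdot\mathbf k(\omega)}d\omega\Big|\le\mathrm{const}\,\|u\|_{C^1}|Y|^{-1/2}\qquad(Y\in\mathbb R^\ell).\tag{3.4}$$

This follows by integration by parts if $\ell=1$, and from van der Corput's lemma [13, Ch. VIII] if $\ell=2$.

**3.2. Reflection at a Reservoir.** For a reservoir of strength $\kappa$ at the site $1$, put

$$\Lambda\psi=T\psi_0+i\kappa\psi_1 .$$

**Lemma 3.1.** *Let $\omega$ be regular, $\xi\in\mathbb C^2$ and $\tilde\alpha\in\mathbb C^\ell$. There is a unique solution*

$$\psi=\sum_a(\alpha_ae_a+\tilde\alpha_a\tilde e_a)+\alpha_0e_\zeta$$

*of $\Lambda\psi=\sqrt{2\kappa}\,\xi$, the last term being absent if $\ell=2$. It has $\alpha=r\tilde\alpha+t\xi$, where the matrices $r,t$ are analytic in $\omega$, $\|r\|<1$ and $rr^*+tt^*=1$.*

**Proof.** The flux $2\,\mathrm{Im}\langle\psi_{x+1},T\psi_x\rangle$ of a solution is independent of $x$. Its oscillating and decaying terms must therefore vanish, and it equals $|\alpha|^2-|\tilde\alpha|^2$. Putting $\sqrt{2\kappa}\,\xi'=T\psi_0-i\kappa\psi_1$, we obtain

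$$|\xi|^2+|\tilde\alpha|^2=|\xi'|^2+|\alpha|^2 .$$

If $\xi=\xi'=0$, then $\psi_0=\psi_1=0$ and hence $\psi=0$. Consequently the map $\psi\mapsto(\xi,\tilde\alpha)$ is injective, and so bijective by a dimension count. The induced map $(\xi,\tilde\alpha)\mapsto(\xi',\alpha)$ is unitary. Finally, $\xi=0$ and $\tilde\alpha\ne0$ imply $\xi'\ne0$, so that $\|r\|<1$. ∎

**3.3. Multiple Reflections.** For $\xi=(\xi_L,\xi_R)\in\mathbb C^4$ put

$$\mathcal J\xi=\sqrt{2\kappa_L}\,\xi_L\delta_1+\sqrt{2\kappa_R}\,Z\xi_R\delta_n,\qquad\mathsf m=m_LZ\oplus m_RZ .$$

Then $S=\mathcal J\mathsf m\mathcal J^*$ and $2D=\mathcal J\mathcal J^*$. The vector $G(\omega)\mathcal J\xi$ is the restriction of the solution of $\mathcal H\psi=\omega\psi$ with

$$\Lambda_L\psi=\sqrt{2\kappa_L}\,\xi_L,\qquad\Lambda_R\mathcal R\psi=\sqrt{2\kappa_R}\,\xi_R .$$

Label the travelling waves by $\nu=(a,\lambda)$, with $e_{a,L}=e_a$ and $e_{a,R}=\mathcal Re_a=e^{iNk_a}\tilde e_a$. Their spinors are $u_{a,L}=u_a$ and $u_{a,R}=Zu_a$. For $\theta$ in the $\ell$-dimensional torus define

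$$\Theta=\mathrm{diag}(e^{i\theta_a}),\qquad\mathsf R=\begin{pmatrix}0&r_L\Theta\\ r_R\Theta&0\end{pmatrix},\qquad\begin{pmatrix}\alpha^L\\ \alpha^R\end{pmatrix}=(1-\mathsf R)^{-1}\mathsf t\,\xi,\tag{3.5}$$

where $\mathsf t=t_L\oplus t_R$. Let $d(x)=\min(x,N-x)$. Lemma 3.1, applied at both ends, gives

$$(G\mathcal J\xi)_x=\sum_\nu\alpha_\nu e_\nu(x)+O(e^{-c\,d(x)}|\xi|),\qquad\theta=N\mathbf k(\omega),$$

uniformly on compact sets of regular frequencies. For $\ell=2$ there is no error term. For $\ell=1$ the evanescent wave from each end perturbs the boundary condition at the other by $O(\zeta^n)$, and the unperturbed system has a bounded inverse because $\|\mathsf R\|<1$.

The covariance of the amplitudes is

$$F(\omega,\theta)=(1-\mathsf R)^{-1}\mathsf t\,\mathsf m\,\mathsf t^*(1-\mathsf R^*)^{-1}=\sum_{j\in\mathbb Z^\ell}\hat F(\omega,j)e^{ij\cdot\theta}.\tag{3.6}$$

It is real analytic, so $\hat F$ and its $\omega$-derivatives decay exponentially in $j$, locally uniformly in $\omega$. By the block form of $\mathsf R$, the blocks $\hat F^{LR}(\omega,j)$ and $\hat F^{RL}(\omega,j)$ vanish unless $\sum_aj_a$ is odd.

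Let $0\le\chi\le1$ be a smooth even function with compact support in the regular set. Let $M^\chi$ and $1^\chi$ be obtained by inserting $\chi(\omega)$ in Eqs. (2.4). Put $s=x/N$, $s'=y/N$, $s_L=s$ and $s_R=1-s$. Then, up to an error $O(e^{-c\,d(x)}+e^{-c\,d(y)})$,

$$M^\chi_{xy}=\sum_{\nu,\nu',j}\frac1{2\pi}\int\chi\,\hat F_{\nu\nu'}(\omega,j)(\tau_a\tau_{a'})^{1/2}u_\nu u_{\nu'}^*\,e^{iNX\cdot\mathbf k(\omega)}d\omega,\tag{3.7}$$

where $X=j+s_\lambda\mathbf e_a-s'_{\lambda'}\mathbf e_{a'}$ and the $\mathbf e_a$ are the unit vectors of $\mathbb R^\ell$.

For every nonzero term with $\nu\ne\nu'$ we have $N|X|\ge d(x)$; when $a=a'$ this uses the parity rule. For $\nu=\nu'$ we have $X=j\pm(s-s')\mathbf e_a$. In particular, $|X|$ is bounded below on compact subsets of

$$\Delta=\{0<s<s'<1\}.$$

Define the occupations $f(k_a,\omega)=\hat F^{LL}_{aa}(\omega,0)$ and $f(-k_a,\omega)=\hat F^{RR}_{aa}(\omega,0)$, and put

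$$\hat M(k)=\sum_{\omega=\pm\varepsilon(k)}f(k,\omega)\,\frac{\omega+\mathcal H(k)}{2\omega}.\tag{3.8}$$

**Proposition 3.2.** *(1) For fixed $r$, as $d(x)\to\infty$,*

$$M_{x+r,x}\to M(r):=\frac1{2\pi}\int_{-\pi}^\pi\hat M(k)e^{ikr}dk .$$

*(2) $\limsup_nN^{-1}\|M-M^\chi\|_2^2\le\delta(\chi):=\pi^{-1}\int_{-\pi}^\pi[1-\chi(\varepsilon(k))]\,dk$.*

**Proof.** By Eq. (3.4), only the terms of Eq. (3.7) with $\nu=\nu'$ and $j=0$ survive the limit in (1). This proves (1) for $M^\chi$, with a factor $\chi(\varepsilon(k))$ in the integral.

If $\mathsf m$ is replaced by $1$, then $\mathsf t\mathsf t^*=1-\mathsf R\mathsf R^*$ gives

$$F=(1-\mathsf R)^{-1}+(1-\mathsf R^*)^{-1}-1,$$

whose mean over $\theta$ is $1$. Hence $|f|\le1$, and $\mathrm{tr}(1-1^\chi)_{xx}\to\delta(\chi)$ as $d(x)\to\infty$.

By Eqs. (2.4) we can write $M-M^\chi=Y\mathsf mY^*$ with $YY^*=1-1^\chi\le1$. Therefore $(M-M^\chi)^2\le1-1^\chi$, and

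$$\sum_y\|(M-M^\chi)_{xy}\|_2^2\le\mathrm{tr}(1-1^\chi)_{xx}\le2 .$$

This proves (2), and (1) follows on letting $\chi\uparrow1$. ∎

## 4. The Balance Conditions at the Reservoirs

**4.1. The Balance Equation.** Consider the left reservoir, and omit the label $L$ from $\kappa,m,\Lambda$. Let $F^{\rm out}$ and $F^{\rm in}$ be the means over $\theta$ of $F^{LL}$ and $\Theta F^{RR}\Theta^*$. By Lemma 3.1 and Eq. (3.5),

$$\sum_a\alpha^L_a\Lambda e_a+\alpha_0\Lambda e_\zeta=\sqrt{2\kappa}\,\xi_L-\sum_a(\Theta\alpha^R)_a\Lambda\tilde e_a .$$

Both sides are linear in $\xi$. We form their covariances with respect to $\mathsf m$ and average over $\theta$. The cross terms vanish, since $\Theta\alpha^R$ is a power series in the $e^{i\theta_a}$ without constant term. Hence

$$\sum_{a,a'}\Big[F^{\rm out}_{aa'}\Lambda e_a(\Lambda e_{a'})^*-F^{\rm in}_{aa'}\Lambda\tilde e_a(\Lambda\tilde e_{a'})^*\Big]=2\kappa mZ.\tag{4.1}$$

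For $\ell=2$ this is a matrix identity. For $\ell=1$ it is an identity of quadratic forms on the vectors orthogonal to $\Lambda e_\zeta$.

If $F^{\rm out}$ and $F^{\rm in}$ are diagonal, Eq. (4.1) becomes

$$\sum_{k:\ \varepsilon(k)=|\omega|}\frac{f(k,\omega)}{v(k)}K(k)=2\kappa mZ,\tag{4.2}$$

where $K(k)=(T+i\kappa e^{ik})(\omega+\mathcal H(k))(T+i\kappa e^{ik})^*$. The entries of this Hermitian matrix are

$$\begin{aligned}
K_{11}&=(\kappa^2+p^2)\omega+\kappa(2ph-h_c\cos k)\sin k,\\
K_{22}&=(\kappa^2+q^2)\omega+\kappa(2qh-h_c\cos k)\sin k,\\
K_{21}&=(\kappa^2+pq)(h-\cos k)+\kappa\omega\sin k-i\gamma\big[\kappa\omega\cos k+(\kappa^2-pq)\sin k\big].
\end{aligned}\tag{4.3}$$

At the right reservoir the same statements hold with $L$ and $R$ interchanged. This replaces $f(k,\omega)$ by $f(-k,\omega)$.

**4.2. Two Channels.** We now show that the channels cannot be uncorrelated. An argument by contradiction of this type is applied to diffusive systems in [2, Prop. 6.2].

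**Proposition 4.1.** *Let $g<1$. At one of the two ends at least, one of $F^{\rm out}_{12}$ and $F^{\rm in}_{12}$ is nonzero for almost every $\omega\in\mathcal W$.*

**Proof.** These four functions are analytic on $\mathcal W$, so it suffices to show that they have no common zero. At such a zero Eq. (4.2) would hold at both ends. Put $w(k)=f(k,\omega)/v(k)$. Since $K_{11}-K_{22}=\gamma(\omega+2\kappa h\sin k)$, we would have

$$\sum_kw(k)(\omega+2\kappa_Lh\sin k)=0=\sum_kw(k)(\omega-2\kappa_Rh\sin k).$$

As $h\omega\ne0$, this gives $\sum w=\sum w\sin k=0$. The imaginary part of the $(2,1)$ entry of Eq. (4.2) then gives $\sum w\cos k=0$. Its real part now reads $0=2\kappa m$ at each end, contrary to $(m_L,m_R)\ne(0,0)$. ∎

**4.3. One Channel.** For $g\ge1$ the balance equations determine the occupations. Define

$$\begin{gathered}
B=\kappa^2\zeta^2+pq,\qquad E=B(1+\zeta^2-2h\zeta)+\gamma^2\zeta(\zeta-h),\\
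U=(\kappa^2+pq)B+\kappa^2\gamma^2\zeta(\zeta-h),
\end{gathered}$$

with subscripts $L,R$ indicating the value of $\kappa$. The next proposition is proved in Appendix A.

**Proposition 4.2.** *Let $g\ge1$, and let $\zeta=\zeta(k)\in(0,1]$ solve Eq. (3.2). Then $E,U>0$ for all real $k$, and*

$$\hat M(k)=\varphi_0\,\mathcal H(k)+\varphi_1\sin k,\tag{4.4}$$

*where $\varphi_0,\varphi_1$ are the rational functions of $\zeta$ determined by*

$$E_L\varphi_0+\frac{2\zeta U_L}{h_c\kappa_L}\varphi_1=2m_L\zeta B_L,\qquad E_R\varphi_0-\frac{2\zeta U_R}{h_c\kappa_R}\varphi_1=2m_R\zeta B_R.\tag{4.5}$$

*The amplitude $b:=\partial\varphi_0/\partial\zeta$, evaluated at $\zeta=1$ and $h=h_c$, is nonzero whenever $\gamma\le1/2$ and $m_Lm_R\ge0$.*

**Comment.** The last condition includes the parameters used in Ref. [5]. Since $b$ is a rational function of the parameters, it vanishes only on a proper algebraic subset of them.

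## 5. The Long Range Phase

Throughout this section $g<1$.

**5.1. The Wave Expansion.** Let $\Phi(X)=\max_{\mathbf k\in\mathcal C}X\cdot\mathbf k$. This function is real analytic for $X\ne0$ and is not differentiable at $0$. It is invariant under sign changes and interchange of the coordinates. Its gradient is the point of $\mathcal C$ with outer normal $X$.

Let $\mathfrak F$ be the family consisting of the *circular* phases

$$\pm\Phi(s-j_1,s'-j_2),\qquad j\in\mathbb Z^2,$$

and the *plane* phases

$$\pm\Phi(s+s'-j_1,j_2),\qquad\pm\Phi(s-s'-j_1,j_2),\qquad j\in\mathbb Z^2,\ j_2\ge1 .$$

For $\Psi\in\mathfrak F$ write $\nabla\Psi=(k,-k')$, $e^{i\vartheta}=\beta(k)/\varepsilon(k)$ and $e^{i\vartheta'}=\beta(k')/\varepsilon(k')$. A circular phase has $\cos k+\cos k'=2g$, and a plane one has $\cos k=\cos k'$. In both cases $\varepsilon(k)=\varepsilon(k')$.

Call an integer combination $\Psi$ of these phases *nonresonant* if $\nabla\Psi\notin2\pi\mathbb Z^2$ almost everywhere. Let $\Omega\subset\Delta$ be a compact polygon, and let $\sum_\Omega$ denote the sum over the pairs $(x,y)$ with $(s,s')\in\Omega$. For nonresonant $\Psi$ and continuous $u$,

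$$N^{-2}\sum\nolimits_\Omega u\,e^{iN\Psi}\to0.\tag{5.1}$$

Indeed, on lattice squares of fixed side the sums are asymptotically geometric, and one lets the side tend to infinity after $N$.

Each combination is analytic off a finite subset of $\mathbb R^2$. It is therefore nonresonant unless its gradient is a constant in $2\pi\mathbb Z^2$. This gives two criteria.

(a) A combination in which some circular phase has a nonzero net coefficient is nonresonant, since it is singular at the centre of that phase.

(b) The difference of two distinct members of $\mathfrak F$ is nonresonant. By (a) we need only consider plane phases. Their gradients lie in $(-\pi,\pi)^2$, and they are distinct because $\partial_1\Phi(t-j_1,j_2)$ is a strictly increasing function of $(t-j_1)/j_2$.

**Lemma 5.1.** *There are matrix functions on $\Delta$ of the form*

$$W_\Psi=\begin{pmatrix}P&Q\\ Qe^{i(\vartheta+\vartheta')}&Pe^{i(\vartheta-\vartheta')}\end{pmatrix},\qquad W_{-\Psi}=-Z'\overline{W_\Psi}Z',\tag{5.2}$$

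*with $\sum_\Psi\int_\Delta\|W_\Psi\|_2^2\le2$, such that $N^{1/2}M_{xy}\simeq\sum_{\Psi\in\mathfrak F}W_\Psi e^{iN\Psi}$ in the following sense. For every $\Omega$ and $\delta>0$ there are continuous $W^\delta_\Psi$, only finitely many of them nonzero, with*

$$\sum_\Psi\int_\Omega\|W_\Psi-W_\Psi^\delta\|_2^2<\delta,\qquad\limsup_nN^{-2}\sum\nolimits_\Omega\Big\|N^{1/2}M_{xy}-\sum_\Psi W^\delta_\Psi e^{iN\Psi}\Big\|_2^2<\delta .$$

*Moreover, there is a circular phase $\Psi_0$ with $W_{\Psi_0}\ne0$ almost everywhere on $\Delta$.*

**Proof.** By Eq. (3.4), the series (3.7) multiplied by $N^{1/2}$ converges uniformly in $N$ and on $\Omega$. Its one-channel terms are negligible, by integration by parts.

To each two-channel term we apply the method of stationary phase [13, Ch. VIII]. Up to a uniform error $O(N^{-3/2})$, the term vanishes unless $X$ satisfies (3.3). In that case it is the product of $N^{-1/2}e^{\pm iN\Phi(X)}$, the amplitude at the unique stationary point, and a nonzero factor independent of $N$.

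The phase $\pm\Phi(X)$ is circular if $a\ne a'$ and plane if $a=a'$. Each member of $\mathfrak F$ arises from finitely many terms. Let $W_\Psi$ be the sum of their coefficients, with the common factor $\chi$ omitted. The momenta of the waves $\nu,\nu'$ at the stationary point are $k,k'$. Thus $W_\Psi$ is a combination of the two matrices $(1,\pm e^{i\vartheta})(1,\pm e^{i\vartheta'})^*$ with equal signs, and has the form (5.2).

By Eq. (5.1) and (b), different phases are asymptotically orthogonal. Since $\|M^\chi\|_2^2\le2n$, we obtain the square summability by letting $\chi\uparrow1$. The approximation then follows from Prop. 3.2(2). Orthogonality also makes the coefficients unique, so the relation between $W_{\pm\Psi}$ follows from Eq. (2.1).

Suppose that the end provided by Prop. 4.1 is the left one, and take $\Psi_0=\Phi(s,s')$. By (3.3), the only terms contributing to $\pm\Psi_0$ on $\Delta$ have $X=\pm(s,-s')$. Their coefficients are

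$$\hat F^{LL}_{12}(\omega,0)=F^{\rm out}_{12},\qquad\hat F^{RR}_{12}(\omega,(-1,1))=F^{\rm in}_{12}.$$

At a given $\omega$ these two terms have opposite phases. The contributions of $\omega$ and $-\omega$ to a given phase are multiples of linearly independent matrices. So there is no cancellation. Since $s/s'$ is related to $\omega\in\mathcal W$ by a diffeomorphism, one of $W_{\pm\Psi_0}$ is nonzero almost everywhere, and by Eq. (5.2) both are. For the right end, take $\Psi_0=\Phi(s-1,s'-1)$. ∎

**5.2. Magnetic Correlations.** Following Ref. [5], let $C_{\rm res}$ be the mean of $C_{xy}$ over the pairs with $|x-y|>n/2$.

**Proposition 5.2.** *Let $0<g<1$.*

*(1) For any disjoint intervals $I,J\subset[0,1]$ of positive length there is $c>0$ such that, for all large $n$,*

$$cn\le\sum_{x\in I_n,\ y\in J_n}|C_{xy}|\le n .$$

*(2) $nC_{\rm res}$ converges to a finite limit, which is strictly negative if $g$ is sufficiently close to $1$.*

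**Comment.** Since $C_{xy}$ is a determinant, it could vanish even though $M_{xy}$ does not. The main task of the proof is to exclude this.

**Proof.** Let $\{\!\{W,W'\}\!\}$ be the symmetric bilinear form with $\{\!\{W,W\}\!\}=\det W$. Let $\Psi_*$ be $0$, $2\Psi_0$, or $\pm\Psi_0+\Psi_1$ with $\Psi_1\in\mathfrak F\setminus\{\pm\Psi_0\}$. By (a) and (b), each function $\Psi+\Psi'-\Psi_*$ is either zero or nonresonant. Hence Lemma 5.1 and Eqs. (2.3) and (5.1) give, for continuous $u$,

$$N^{-1}\sum\nolimits_\Omega u\,e^{-iN\Psi_*}C_{xy}\ \to\ \int_\Omega u\sum_{\Psi+\Psi'=\Psi_*}\{\!\{W_\Psi,W_{\Psi'}\}\!\}.\tag{5.3}$$

For $\Psi_*=0$ the last sum is

$$\bar C=-\sum_\Psi\big[|P|^2\cos(\vartheta-\vartheta')+|Q|^2\cos(\vartheta+\vartheta')\big].\tag{5.4}$$

Further, $\sum_{y\ne x}|C_{xy}|\le\frac12\sum_y\|M_{xy}\|_2^2\le1$. This gives the upper bound in (1). It also shows that the sites within $\delta N$ of the ends contribute $O(\delta)$ to $nC_{\rm res}$. Therefore

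$$nC_{\rm res}\to8\int_{s'-s\ge1/2}\bar C .$$

As $g\uparrow1$, the momenta tend uniformly to $0$ and $\beta(0)\to-\gamma^2$. All the cosines in Eq. (5.4) are then positive. Since $W_{\Psi_0}\ne0$, this proves (2).

Suppose now that the lower bound in (1) fails. Take $I$ to the left of $J$, and a closed rectangle $\Omega\subset(I\times J)\cap\Delta$ of positive area. All the limits (5.3) vanish. So, almost everywhere on $\Omega$,

$$\det W_{\Psi_0}=0,\qquad\{\!\{W_{\pm\Psi_0},W_\Psi\}\!\}=0\quad(\Psi\ne\pm\Psi_0),\qquad\bar C=0.\tag{5.5}$$

By the first condition, $W_{\Psi_0}$ is a nonzero multiple of $(1,e^{i\phi})(1,e^{i\phi'})^*$, where $(\phi,\phi')$ is $(\vartheta_0,\vartheta_0')$ or $(\vartheta_0+\pi,\vartheta_0'+\pi)$. The second condition then reads

$$\begin{aligned}
\big(e^{i(\vartheta-\vartheta')}+e^{i(\phi-\phi')}\big)P-\big(e^{i(\vartheta+\vartheta'-\phi')}+e^{i\phi}\big)Q&=0,\\
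\big(e^{i(\vartheta-\vartheta')}+e^{-i(\phi-\phi')}\big)P+\big(e^{i(\vartheta+\vartheta'+\phi')}+e^{-i\phi}\big)Q&=0 .
\end{aligned}$$

The determinant of this system is $4e^{i\vartheta}(\cos\vartheta\cos\phi'+\cos\vartheta'\cos\phi)$. This is a nonzero multiple of

$$\mathcal D=(h-\cos k)(h-\cos k_0')+(h-\cos k')(h-\cos k_0),$$

which is analytic off a finite subset of $\mathbb R^2$.

We claim that $\mathcal D\not\equiv0$. Note that $h-g=-\gamma^2g\ne0$. If $\Psi$ is plane, then $\mathcal D=2(h-g)(h-\cos k)\not\equiv0$. If $\Psi$ is circular, approach the centre of $\Psi_0$ along rays. The vector $(h-\cos k,h-\cos k')$ tends to a fixed limit, which is nonzero because its components add up to $2(h-g)$. As the ray varies, $(h-\cos k'_0,h-\cos k_0)$ covers a segment of a line that misses the origin, and so spans $\mathbb R^2$. This proves the claim.

Hence $W_\Psi=0$ almost everywhere on $\Omega$ for all $\Psi\ne\pm\Psi_0$. Since $|P_0|=|Q_0|$, Eq. (5.4) reduces to $\bar C=-4|P_0|^2\cos\vartheta_0\cos\vartheta_0'$. This is nonzero almost everywhere, contradicting the third condition in (5.5). ∎

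## 6. The Short Range Phase and the Critical Point

**6.1. Exponential Decay.** Let $\Pi_+$ be the projection on the sites $x\ge1$, and let $A_+=\Pi_+\mathcal H\Pi_+-i\kappa P_1$. We call a matrix on these sites *localized* if its entries are $O(e^{-c(x+y)})$ for some $c>0$. The following lemma is proved in Appendix B.

**Lemma B.1.** *Let $g>1$ and let $S'$ be localized. Suppose that $\langle\psi,S'\psi\rangle=0$ for every bounded solution of $A_+^*\psi=\omega\psi$ with $\omega$ regular. Then $i(A_+Y-YA_+^*)=S'$ has a localized solution $Y$.*

**Proposition 6.1.** *If $g>1$, there is $c>0$ such that $\|M_{xy}\|\le\mathrm{const}\cdot e^{-c|x-y|}$ for all $n,x,y$. Consequently $|C_{xy}|\le\mathrm{const}\cdot e^{-2c|x-y|}$.*

**Proof.** By Prop. 4.2, $\hat M$ is analytic near the real axis. The convolution operator $\mathsf M$ with this symbol has an exponentially decaying kernel and commutes with $\mathcal H$. Let $\iota$ embed $\mathbb C^2$ at the site $1$. Then the defect of $\mathsf M$ in the equation for the left half-line is

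$$\begin{aligned}
S'_L&:=2\kappa mZP_1-i(A_+\Pi_+\mathsf M\Pi_+-\Pi_+\mathsf M\Pi_+A_+^*)\\
&\phantom{:}=2\kappa mZP_1+i(\iota\Lambda\mathsf M\Pi_+-\Pi_+\mathsf M\Lambda^*\iota^*),
\end{aligned}$$

which is localized.

Let $\psi$ be as in Lemma B.1, extended by zero, and put $\eta=\psi_1$. Then $(\mathcal H-\omega)\psi=\Lambda^*\eta$. Pairing this with $e_\zeta$ shows that $\eta\perp\Lambda e_\zeta$. The Fourier transform of $\psi$ converges for $\mathrm{Im}\,k<0$, so

$$\langle\eta,\Lambda\mathsf M\psi\rangle=\frac1{2\pi}\int\eta^*(T+i\kappa e^{ik})\hat M(k)\frac{\omega+\mathcal H(k)}{\varepsilon(k)^2-\omega^2}(T^*-i\kappa e^{-ik})\eta\,dk,$$

the contour running over one period just below the real axis. The integrand is real on that axis. The complex conjugate is therefore the same integral taken just above it. The residue theorem and Eq. (4.2) give

$$\langle\psi,S_L'\psi\rangle=2\kappa m\,\eta^*Z\eta-\sum_k\frac{f(k,\omega)}{v(k)}\,\eta^*K(k)\eta=0 .$$

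Lemma B.1 now provides a localized correction $Y_L$. Interchanging the reservoirs replaces $\mathsf M$ by $\mathcal R\mathsf M\mathcal R$ and provides $Y_R$. The compression of $\mathsf M+Y_L+\mathcal RY_R\mathcal R$ to $\{1,\dots,n\}$ satisfies Eq. (2.2) up to an error $O(e^{-cn})$. By Lemma 2.1 and the first formula in (2.4), which holds for any source, it differs from $M$ by $O(n^{16}e^{-cn})$. ∎

**6.2. Critical Behaviour.** Let $C(r)=\det M(r)$ be the bulk correlation function, and let $\bar\sigma(g)$ be the bulk magnetization, so that $M(0)=\bar\sigma Z$. Put $\mu=\mathrm{arccosh}(2g-1)$.

**Proposition 6.2.** *Suppose that $b\ne0$.*

*(1) At $g=1$, $\ C(r)\sim-(b\gamma^2/\pi)^2\,r^{-4}$ as $r\to\infty$.*

*(2) For $g>1$ sufficiently close to $1$, $\ C(r)\sim-c_g\,r^{-3}e^{-2\mu r}$ with $c_g>0$.*

*(3) As $g\downarrow1$, $\ d\bar\sigma/dg=(b\gamma^2/\pi)\log\frac1{g-1}+O(1)$.*

**Comment.** Part (1) confirms the exponent found in Ref. [5]. The inverse correlation length proposed there, $4\,\mathrm{arccosh}\,g$, has the correct critical exponent but exceeds $2\mu$ by a factor tending to $\sqrt2$. Part (3) shows that the magnetization, which appeared smooth in the numerical data, is singular in the infinite chain.

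**Proof.** Put $z=\zeta^{-1/2}-\zeta^{1/2}=(2\cosh\mu-2\cos k)^{1/2}$, so that $\zeta=1-z+O(z^2)$. By Prop. 4.2, $\varphi_0$ and $\varphi_1$ are analytic in $(z,g)$ near $[0,2]\times\{1\}$. So there is $\delta>0$ such that, for $g$ close to $1$, $\hat M$ continues analytically to the strip $|\mathrm{Im}\,k|\le\delta$ cut along $\pm i[\mu,\delta]$.

Separating even and odd powers of $z$, we have $\hat M=M_0(k)-zM_1(k)$ for $|k|\le\delta$. Here $M_0,M_1$ are analytic in $(k,g)$. At $g=1$ we have $M_1(0)=b\mathcal H(0)$, whose determinant is $-b^2\gamma^4$. Moving the contour up around the cut gives

$$M(r)=\frac1\pi\int_\mu^\delta(2\cosh y-2\cosh\mu)^{1/2}M_1(iy)e^{-yr}dy+O(e^{-\delta r}).$$

Thus $\pi r^2M(r)\to M_1(0)$ if $\mu=0$, while $r^{3/2}e^{\mu r}M(r)\to(\sinh\mu/2\pi)^{1/2}M_1(i\mu)$ if $\mu>0$. Taking determinants proves (1) and (2).

Finally, $\bar\sigma=(2\pi)^{-1}\int(h-\cos k)\varphi_0\,dk$. We have $\partial_gz=2/z$, $\partial_z\varphi_0=-b+O(z)$ and $h-\cos k=-\gamma^2+O(z^2)$. Hence

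$$\frac{d\bar\sigma}{dg}=\frac{b\gamma^2}{\pi}\int_{-\pi}^\pi\frac{dk}z+O(1),$$

and the integral equals $\log\frac1{g-1}+O(1)$. ∎

## 7. Mutual Information and Operator Space Entanglement

**Proposition 7.1.** *Let $I,J\subset[0,1]$ be disjoint intervals of positive length.*

*(1) If $g<1$, then $\mathcal I_n(I,J)/n$ and $\mathcal S_n/n$ converge to strictly positive limits.*

*(2) If $g=1$, both limits are zero.*

*(3) If $g>1$, then $\mathcal I_n(I,J)$ and $\mathcal S_n$ are bounded.*

**Proof.** *Reduction to $M$.* Let $\mathfrak h(t)=-t\log t-(1-t)\log(1-t)$ and $\mathfrak s(t)=\mathfrak h((1+t)/2)$. A quasi-free state with covariance $M'$ has entropy $\frac12\mathrm{tr}\,\mathfrak s(M')$ [14]. The spin and fermion algebras of $I_n\cup J_n$ share the subalgebra of elements that are even on each interval. Averaging over the two parities changes an entropy by at most $\log4$. Writing subscripts for the blocks of $M$, we therefore have

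$$\mathcal I_n=\tfrac12\mathrm{tr}\big[\mathfrak s(M_{II}\oplus M_{JJ})-\mathfrak s(M_{I\cup J,I\cup J})\big]+O(1).\tag{7.1}$$

As in Refs. [5, 6], the Majorana monomials identify the operator space with a Fock space. On even operators, the passage from spin to Majorana monomials is a unitary map on the left half alone. Let $\mathsf b^*_j$ be the creation operators of this Fock space. By Wick's theorem, $\rho_n$ is proportional to

$$\exp\Big(\tfrac12\sum M'_{jk}\mathsf b_j^*\mathsf b_k^*\Big)|0\rangle,$$

where $M'$ is $M$ written in the Majorana basis. This quasi-free vector is annihilated by the operators $\mathsf b_j-\sum_kM'_{jk}\mathsf b_k^*$. Up to on-site unitaries, its one-particle projection is thus the projection on the graph of $M$. Hence

$$\mathcal S_n=\tfrac12\mathrm{tr}\,\mathfrak h(\Pi\mathsf P\Pi),\qquad\mathsf P=(1+M^2)^{-1}\begin{pmatrix}1&M\\M&M^2\end{pmatrix},\tag{7.2}$$

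where $\Pi$ projects on the left half.

Now $2t(1-t)\le\mathfrak h(t)\le2\sqrt{t(1-t)}$, and $\Pi\mathsf P\Pi-(\Pi\mathsf P\Pi)^2=\Pi\mathsf P(1-\Pi)\mathsf P\Pi$. Also $M=\mathsf P_{12}\mathsf P_{11}^{-1}$ and $\|\mathsf P_{11}^{-1}\|\le2$, so $[\mathsf P,\Pi]$ and $[M,\Pi]$ have comparable Schatten norms. Therefore

$$c\,\|[M,\Pi]\|_2^2\le\mathcal S_n\le\mathrm{const}\,\|[M,\Pi]\|_1.\tag{7.3}$$

*Part (1).* Appendix C shows that the normalized trace of every polynomial in $M$ and projections on macroscopic intervals converges. By polynomial approximation in Eqs. (7.1) and (7.2), both limits exist.

Since $\mathfrak s(t)+t^2/2$ is concave, its trace does not decrease when off-diagonal blocks are deleted. Thus

$$\mathcal I_n+O(1)\ge\tfrac12\|M_{IJ}\|_2^2\ge\sum_{x\in I_n,\ y\in J_n}|C_{xy}| .$$

Both limits are now positive, by Prop. 5.2(1) and Eq. (7.3).

*Part (2).* There is only one channel, so integration by parts in Eq. (3.7) gives $M^\chi_{xy}=O(N^{-1})$ on compact subsets of $\Delta$. Together with Prop. 3.2(2) and $\sum_y\|M_{xy}\|_2^2\le2$, this implies $\|M_{IJ}\|_2^2=o(n)$. Hence $\|M_{IJ}\|_1=o(n)$. The claim follows from Eq. (7.3) and polynomial approximation in Eq. (7.1).

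*Part (3).* The bound on $\mathcal S_n$ follows from Prop. 6.1 and Eq. (7.3). In Eq. (7.1), insert the pairs of blocks $M_{xy},M_{yx}$ one at a time. Each insertion changes the eigenvalue counting function by a function bounded by $4$, with $L^1$ norm at most $4\|M_{xy}\|$. The extension of $\mathfrak s$ by zero has a square integrable derivative, so the trace changes by $O(\|M_{xy}\|^{1/2})$. By Prop. 6.1 the sum of these changes is bounded. ∎

## 8. Concluding Remarks

The transition is governed by the number of propagating channels. The critical field is independent of the reservoirs because Prop. 4.1 has no exceptional parameter values: once a second channel opens, no choice of couplings and polarizations can leave the two uncorrelated, unless both reservoirs are unpolarized. The critical singularities come from the same second channel. Above the transition it is evanescent, and it enters the bulk state through $\zeta(k)$.

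Three finer numerical observations of Ref. [5] are not settled here. At $g=1$ we prove that $\mathcal S_n=o(n)$, but not that it is bounded. We do not determine the exponent with which $\lim\mathcal S_n/n$ vanishes as $g\uparrow1$. We prove that $C_{\rm res}$ is negative only near the transition. The relaxation spectrum and the degenerate lines $h=0$, $\gamma=0$ and $\gamma=1$ also lie outside the present treatment.

## Appendix A: Proof of Proposition 4.2

Write $c=\cos k$ and $c'=2g-c=(\zeta+\zeta^{-1})/2$. Then $h\zeta=pq|1+\zeta e^{ik}|^2$ and $v=h_c(c'-c)\sin k$. We may take $e_\zeta(x)=(w_1,w_2)\zeta^x$, where $w_1,w_2$ are real and

$$w_1^2=p+q\zeta^2-h\zeta=|p-q\zeta e^{ik}|^2,\qquad w_2^2=q+p\zeta^2-h\zeta=|q-p\zeta e^{ik}|^2,$$

with $w_1w_2=-\zeta\omega$. Here $w_1\ne0$, since $p>|q|$. These formulae give

$$\begin{gathered}
w_1^2+w_2^2=1+\zeta^2-2h\zeta,\qquad qw_1^2-pw_2^2=-\gamma\zeta(\zeta-h),\\
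q^2w_1^2+p^2w_2^2=pq(w_1^2+w_2^2)+\gamma^2\zeta(\zeta-h).
\end{gathered}$$

Hence the vector $(l_1,l_2)=\Lambda e_\zeta=(i\kappa\zeta w_1-pw_2,\ i\kappa\zeta w_2-qw_1)$ satisfies

$$\begin{gathered}
|l_1|^2+|l_2|^2=E,\qquad l_2\bar l_1=-\zeta\big[B\omega+i\kappa\gamma\zeta(\zeta-h)\big],\\
(\kappa^2+p^2)|l_2|^2+(\kappa^2+q^2)|l_1|^2=(1+\zeta^2)U-2h\zeta(\kappa^2+pq)B .
\end{gathered}\tag{A.1}$$

In particular $E>0$. Substituting the value of $h\zeta$ in $U$ gives

$$U=|\kappa^2\zeta-pqe^{ik}|^2+\kappa^2\gamma^2\zeta^2+4\kappa^2p^2q^2|1+\zeta e^{ik}|^2>0 .$$

Thus the system (4.5) is nonsingular.

The vector $\eta=(\bar l_2,-\bar l_1)$ is orthogonal to $\Lambda e_\zeta$. It satisfies $\eta^*Z\eta=2\zeta\omega B$ and

$$\eta^*K\eta=|l_2|^2K_{11}+|l_1|^2K_{22}-2\,\mathrm{Re}(l_1\bar l_2K_{21}).$$

By Eqs. (4.3) and (A.1), the part of $\eta^*K\eta$ that is even in $k$ is $2\zeta\omega(c'-c)U$. To find the odd part, replace $\mathsf m$ by $1$ in the derivation of Eq. (4.2). Then $f=1$ and the right side is $2\kappa$, so the odd part is $\kappa Ev$.

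Write $f(\pm k,\omega)=\omega\varphi_0\pm\varphi_1\sin k$. Eq. (4.2), evaluated on $\eta$, becomes

$$2\kappa E\omega\varphi_0+4\zeta\omega U\varphi_1/h_c=4\kappa m\zeta\omega B .$$

This is the first of Eqs. (4.5), and the right reservoir gives the second. The solution is the same for both signs of $\omega$, so Eq. (4.4) follows from Eq. (3.8).

Solving Eqs. (4.5),

$$\varphi_0=\sum_\lambda\frac{2m_\lambda\kappa_\lambda B_\lambda}{U_\lambda}\Big/\sum_\lambda\frac{\kappa_\lambda E_\lambda}{\zeta U_\lambda}.$$

At $\zeta=1$ and $h=h_c$ we have $B=\kappa^2+pq$ and

$$U^2\,\partial_\zeta\frac BU=-\kappa^2\gamma^2\big[(1+\gamma^2)B-2\kappa^2\gamma^2\big],$$

$$U^2\,\partial_\zeta\frac E{\zeta U}=\gamma^2\big[(B-2\kappa^2\gamma^2)^2-\kappa^2\gamma^4(2B+\gamma^2)\big].$$

For $\gamma\le1/2$ the first expression is negative. The second is positive, because $B-2\kappa^2\gamma^2\ge\kappa^2/2+3/16$ and $2B+\gamma^2\le2\kappa^2+5/8$. If also $m_Lm_R\ge0$, it follows that $\partial_\zeta\log|\varphi_0|<0$, and so $b\ne0$. ∎

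## Appendix B: Proof of Lemma B.1

We adapt Rosenblum's contour formula [15] to operators whose spectra overlap. Write $A$ for $A_+$ and $\Sigma$ for the spectrum of $\mathcal H$. Let $\ell^2_\delta$ be the half-line space with squared norm $\sum e^{2\delta x}|\psi_x|^2$. Choose $\delta>0$ so small that $\max\zeta<e^{-\delta}$ and $S':\ell^2_{-\delta}\to\ell^2_\delta$ is bounded.

For $\omega\in\Sigma$, the symbol $\omega-\mathcal H(k+i\delta)$ is invertible for all real $k$. A block Toeplitz operator with a continuous invertible symbol is Fredholm [16], so $\omega-A$ has closed range in $\ell^2_\delta$. It is also injective, since a square summable eigenvector with real eigenvalue has $\psi_1=0$ and hence vanishes. Let $A^\dagger$ be the adjoint of $A$ in $\ell^2_\delta$. Then

$$L(\omega)=\big[(\omega-A^\dagger)(\omega-A)\big]^{-1}(\omega-A^\dagger)$$

is an analytic left inverse of $\omega-A$ on a small neighbourhood $\mathcal U$ of $\Sigma$.

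Put $Q=1-(\omega-A)L$, so that $Q(\omega-A)=0$. For regular $\omega$, each row of $Q$ is the adjoint of a solution of $A^*\psi=\omega\psi$ in $\ell^2_{-\delta}$. Such a solution has no component $\zeta^{-x}$, and so is bounded. The hypothesis and polarization give $Q(\omega)S'Q(\bar\omega)^*=0$ for regular $\omega$. By analyticity this holds throughout $\mathcal U$. Equivalently,

$$Q(\omega)S'=Q(\omega)S'L(\bar\omega)^*(\omega-A^*).\tag{B.1}$$

The spectrum of $A^*$ in $\ell^2$ consists of $\Sigma$ and eigenvalues in the open upper half-plane, which can accumulate only at $\Sigma$. Let $\Gamma$ be a contour in the resolvent set that surrounds $\Sigma$ inside $\mathcal U$, together with small circles in the upper half-plane around the finitely many remaining eigenvalues. On and inside these circles take $L=(\omega-A)^{-1}$ and $Q=0$. Define

$$Y=\frac1{2\pi}\oint_\Gamma L(\omega)S'(\omega-A^*)^{-1}d\omega .$$

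Then

$$i(AY-YA^*)=\frac1{2\pi i}\oint_\Gamma\big[(1-Q)S'(\omega-A^*)^{-1}-LS'\big]d\omega=S',$$

since $LS'$ and, by Eq. (B.1), $QS'(\omega-A^*)^{-1}$ extend analytically to the interior of $\Gamma$.

Finally, conjugation by $e^{\pm\delta'x}$ changes $A$ by $O(\delta')$ in norm. For small $\delta'$, the resolvents occurring on $\Gamma$ therefore remain bounded on $\ell^2_{\pm\delta'}$, as in Ref. [17]. Thus $Y$ maps $\ell^2_{-\delta'}$ boundedly into $\ell^2_{\delta'}$, and is localized. ∎

## Appendix C: Convergence of Normalized Traces

The projection on a macroscopic interval can be approximated, in the norm $N^{-1/2}\|\cdot\|_2$, by multiplication by $u(x/N)$ with $u\in C_c^\infty(0,1)$ and $0\le u\le1$. It therefore suffices to prove that $N^{-1}\mathrm{tr}(u_1M\cdots u_lM)$ converges for such functions.

By Prop. 3.2(2) we may replace $M$ by $M^\chi$. By Eq. (3.7) we may then replace it by a sum of operators

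$$\mathsf B=\int w(\omega)\,e^{iNj\cdot\mathbf k(\omega)}\,|e_\nu(\omega)\rangle\langle e_{\nu'}(\omega)|\,d\omega,$$

with $w$ smooth and compactly supported in an interval of regular frequencies. Plancherel's theorem gives $\|\mathsf B\|\le2\pi\sup|w|$, so the sum converges in norm uniformly in $N$. We need therefore only treat $N^{-1}\mathrm{tr}(u_1\mathsf B_1\cdots u_l\mathsf B_l)$.

This is an integral over $\omega_1,\dots,\omega_l$ containing $l$ factors $\langle e_\nu(\omega),u\,e_{\nu'}(\omega')\rangle$. Let $\Delta k$ be the difference of the two momenta modulo $2\pi$. By Poisson summation, such a factor is $O(N(1+N|\Delta k|)^{-m})$ for every $m$. We may thus restrict the integral to the region where all $|\Delta k|\le N^{-3/4}$.

If $\omega$ and $\omega'$ have opposite signs there, the spinors have inner product $O(N^{-3/4})$, and the contribution is negligible. Otherwise $\nu=\nu'=(a,\lambda)$. For $\omega'=\omega+y/N$ the factor is then

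$$N\tau_a\int u(s)e^{i\tau_ays_\lambda}ds+o(N).$$

Substitute $\omega_i=\omega+y_i/N$, with $y_1=0$. The powers of $N$ cancel. The integrand becomes $e^{iN(j_1+\dots+j_l)\cdot\mathbf k(\omega)}$ times a function that converges in $L^1(d\omega\,dy_2\cdots dy_l)$, by dominated convergence. If $\sum j_i=0$, the integral converges. Otherwise it tends to zero, by Eq. (3.4) and approximation in $L^1$. ∎
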